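\documentclass[11pt, reqno, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\domdim}{\operatorname{domdim}}
\newcommand{\m}{\!\operatorname{-mod}}
\newcommand{\dd}{\!\operatorname{-domdim}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{thmintroduction}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[The bimodule formula for the dominant dimension]{A short proof of the bimodule formula for the dominant dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

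\begin{abstract}
Cruz and Marczinzik proved that a finite-dimensional algebra $A$ has dominant dimension at least $n$ exactly when the bimodule $A$ is $n$-torsion-free, and exactly when it is an $n$-th syzygy. We give an elementary proof, which rests on one dimension shift and one Tensor-Hom adjunction and treats all $n$ alike. It needs no spectral sequences, no derived categories and no earlier theorem on dominant dimension. The same argument extends the formula from $A$ to all finitely generated $A$-modules.
\end{abstract}

\maketitle

\section{Introduction}

An algebra can often be reconstructed from its projective-injective modules. This is the mechanism behind Schur--Weyl duality and Soergel's double centraliser theorem (see \cite{KSX}), and behind the higher Auslander correspondence \cite{Iya}. The invariant that measures the quality of such a reconstruction goes back to Nakayama \cite{Nak}. Let $A$ be a finite-dimensional algebra over a field $K$, and let
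$$0\rightarrow M\rightarrow I^0\rightarrow I^1\rightarrow \cdots$$
be the minimal injective coresolution of a right $A$-module $M$. The \emph{dominant dimension} of $M$ is
$$\domdim_A M:=\inf\{i\geq 0\mid I^i \text{ is not projective}\}\in \mathbb{N}_0\cup\{\infty\},$$
and one sets $\domdim A:=\domdim_A A_A$. The inequality $\domdim A\geq 2$ says that some faithful projective-injective module has the double centraliser property, see \cite{Tac}.
\[
* \ \ * \ \ *
\]

Cruz and Marczinzik \cite[Theorems 4.9 and 4.11, Corollary 4.12]{CM} expressed this invariant through the enveloping algebra $A^e=A\otimes_K A^{op}$, in terms that make no mention of injective modules. The purpose of this article is to give a short and self-contained proof of their theorem.

\begin{thmintroduction}[Cruz--Marczinzik; see Theorem \ref{main}]\label{intromain}
Every finite-dimensional $K$-algebra $A$ satisfies
\[
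\domdim A=A^e\dd_{A^e}A=\sup\{\,n\in\mathbb{N}_0\mid A\in\Omega^n(A^e\m)\,\}.
\]
Furthermore, for each $n\geq 1$, one has $\domdim A\geq n$ if and only if the bimodule $A$ is $n$-torsion-free.
\end{thmintroduction}

The relative dominant dimension $A^e\dd_{A^e}A$, the category $\Omega^n(A^e\m)$ of $n$-th syzygies and the $n$-torsion-free modules of Auslander and Bridger \cite{AB} are recalled in Section \ref{sectorsionfree}.

The characterisations by torsion-freeness and by syzygies were first stated in Marczinzik's preprint \cite{Mar}. The induction given there needs a bimodule resolution of $V=\Hom_A(D(A),A)$ to stay exact under $D(A)\otimes_A-$, where $D=\Hom_K(-,K)$, and this can fail \cite[Example 4.5]{CM}. The proof in \cite{CM}, which is the only complete one we know of, has three parts. The passage from dominant dimension to torsion-freeness combines theorems of Mueller \cite{Mue}, Mart\'inez-Villa, and Auslander and Reiten (see \cite[Theorems 3.1 and 4.1]{CM}). The converse for $n\leq 2$ is deduced from the work of Fang, Kerner and Yamagata on $V$ \cite{FKY}. The converse for $n\geq 3$ uses two spectral sequences to verify a criterion of Luo and Zhang (see \cite[Theorem 4.4]{CM}).
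\[
* \ \ * \ \ *
\]

We use none of these results. Instead, we take a complex of bimodules
$$C\colon\quad 0\rightarrow A\rightarrow C^1\rightarrow C^2\rightarrow\cdots$$
with $C^1, C^2,\ldots$ projective, and we tensor it with an \emph{arbitrary} right module $M$. The key observation is that injectivity of $M\rightarrow M\otimes_A C^1$ passes from $M$ to its injective envelope, which is therefore projective. Since $M$ is allowed to vary, this step can be repeated along an injective coresolution. Both directions of Theorem \ref{intromain} come out of this one induction, for two choices of $C$. As a by-product we obtain a formula for all modules, whose case $M=A$ is the last assertion of Theorem \ref{intromain}.

\begin{thmintroduction}[see Theorem \ref{modules}]\label{intromodules}
Let $\Tr A$ be the transpose of the $A^e$-module $A$. Every finitely generated right $A$-module $M$ satisfies
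$$\domdim_A M=\inf\{\,i\geq 0\mid \Ext_{A^e}^{i+1}(\Tr A, M\otimes_K A)\neq 0\,\}.$$
\end{thmintroduction}

The method has precedents. The closest is due to Fang and Koenig \cite{FK}, who read off the dominant dimension of a gendo-symmetric algebra from the exactness of the first terms of a bar cocomplex. In commutative algebra, the Koszul complex detects depth in a similar way. Passing to an essential extension is a familiar way to show that an injective envelope is torsionless; compare the theorem of Colby and Fuller \cite{CF} that an artinian ring is QF-3 precisely when its double dual functor preserves monomorphisms.
\[
* \ \ * \ \ *
\]

Sections \ref{secprelim} and \ref{sectorsionfree} contain the definitions and two standard lemmas, whose proofs we include. Theorem \ref{intromain} is proved in Section \ref{secmain}, where we also recover the left-right symmetry of the dominant dimension. Section \ref{secmodules} is devoted to Theorem \ref{intromodules}.

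\section{Preliminaries}\label{secprelim}

Throughout, $K$ is an arbitrary field, and all algebras and modules are finite-dimensional over $K$. An $A$-module is a right module unless we say otherwise. A bimodule is a left $A^e$-module, with $(a\otimes b)x=axb$. A cochain complex $C$ is \emph{exact in degrees $<n$} if $H^i(C)=0$ for all $i<n$. We put $\inf\emptyset=\infty$.

\begin{Lemma}\label{bimodules}
Let $P$ be a projective bimodule and $M$ an $A$-module.
\begin{enumerate}[(1)]
\item The functor $-\otimes_A P$ is exact, and $M\otimes_A P$ is a projective $A$-module.
\item There is an isomorphism $\Hom_A(M\otimes_A X,A)\cong \Hom_{A^e}(X,D(M)\otimes_K A)$, natural in the bimodule $X$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) By additivity we may take $P=A\otimes_K A$. Then $-\otimes_A P\cong -\otimes_K A$, which is exact and takes free modules as values.

(2) We have $D(M)\otimes_K A\cong\Hom_K(M,A)$ as bimodules, where $(afb)(m)=f(ma)b$ for $f\in\Hom_K(M,A)$. The isomorphism is then the Tensor-Hom adjunction, which sends $g$ to the map $x\mapsto g(-\otimes x)$.
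\end{proof}

\section{On torsion-free modules and syzygies}\label{sectorsionfree}

Let $\Lambda$ be an algebra and $X$ a left $\Lambda$-module. We write $(-)^*=\Hom_\Lambda(-,\Lambda)$ for both left and right modules. If $G_1\rightarrow G_0\rightarrow X\rightarrow 0$ is a minimal projective presentation, then the \emph{transpose} $\Tr X$ is the right $\Lambda$-module defined by the exact sequence
\begin{equation}\label{transpose}
0\rightarrow X^*\rightarrow G_0^*\rightarrow G_1^*\rightarrow \Tr X\rightarrow 0.
\end{equation}
Let $n\geq 1$. The module $X$ is \emph{$n$-torsion-free} if $\Ext^i_\Lambda(\Tr X,\Lambda)=0$ for $1\leq i\leq n$. It lies in $\Omega^n(\Lambda\m)$ if there is an exact sequence
$$0\rightarrow X\rightarrow C^1\rightarrow\cdots\rightarrow C^n$$
with $C^1,\ldots,C^n$ projective; every module lies in $\Omega^0(\Lambda\m)$. The \emph{relative dominant dimension} $\Lambda\dd_\Lambda X\in\mathbb{N}_0\cup\{\infty\}$ is at least $n$ if and only if this sequence can be chosen so that $(C^n)^*\rightarrow\cdots\rightarrow (C^1)^*\rightarrow X^*\rightarrow 0$ is exact as well. These are the conventions of \cite{CM}.

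\begin{Def}
A \emph{complex under $X$} is a complex of left $\Lambda$-modules
$$C\colon\quad 0\rightarrow X\rightarrow C^1\rightarrow C^2\rightarrow\cdots$$
with $C^0=X$ in degree zero and $C^i$ projective for all $i\geq 1$.
\end{Def}

The following construction goes back to Auslander and Bridger, compare \cite[(2.17)]{AB}.

\begin{Lemma}\label{ABcomplex}
There is a complex $C$ under $X$ such that $C^*$ is exact. Any such complex satisfies $H^i(C)\cong\Ext^{i+1}_\Lambda(\Tr X,\Lambda)$ for all $i\geq 0$.
\end{Lemma}
\begin{proof}
Choose a projective resolution $\cdots\rightarrow P_2\rightarrow P_1\rightarrow X^*\rightarrow 0$. Put $C^i=P_i^*$ for $i\geq 1$, with the dual differentials, and let $X\rightarrow C^1$ be the composite $X\rightarrow X^{**}\rightarrow P_1^*$. The isomorphisms $P_i\cong P_i^{**}$ identify $C^*$ with the chosen exact sequence.

For the second claim, splice $C$ with the presentation of $X$ to get a complex of projective modules
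\begin{equation}\label{spliced}
\widetilde{C}\colon\quad 0\rightarrow G_1\rightarrow G_0\rightarrow C^1\rightarrow C^2\rightarrow\cdots,
\end{equation}
with $G_1$ in degree zero. As $X$ is the cokernel of $G_1\rightarrow G_0$, we have $H^i(C)\cong H^{i+1}(\widetilde{C})$ for $i\geq 0$. By \eqref{transpose} and the exactness of $C^*$, the complex $\widetilde{C}^*$ is a projective resolution of $\Tr X$. Hence $\widetilde{C}\cong\widetilde{C}^{**}$ has cohomology $\Ext^{i+1}_\Lambda(\Tr X,\Lambda)$ in degree $i+1$.
\end{proof}

\section{Bimodule complexes and the dominant dimension}\label{secmain}

We now specialise to $\Lambda=A^e$ and $X=A$. Thus a complex $C$ under $A$ consists of bimodules, and $C^*=\Hom_{A^e}(C,A^e)$. Each $A$-module $M$ gives a complex of $A$-modules
$$M\otimes_A C\colon\quad 0\rightarrow M\rightarrow M\otimes_A C^1\rightarrow M\otimes_A C^2\rightarrow\cdots.$$

\subsection{Proof of the main result}

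There are two steps:
\begin{itemize}
\item the complexes $M\otimes_A C$ detect the dominant dimension of all modules $M$ once they do so for the projective-injective ones (Proposition \ref{key});
\item they do so for the projective-injective modules when $C^*$ is exact (Lemma \ref{projinj}).
\end{itemize}

\begin{Prop}\label{key}
Let $C$ be a complex under $A$ and let $n\geq 0$. Suppose that $Q\otimes_A C$ is exact in degrees $<n$ for every projective-injective $A$-module $Q$. Then, for every $A$-module $M$,
$$\domdim_A M\geq n\quad\Longleftrightarrow\quad M\otimes_A C\text{ is exact in degrees }<n.$$
\end{Prop}
\begin{proof}
Write $h^i(M)$ for the $A$-module $H^i(M\otimes_A C)$. We use induction on $n$, noting that the hypothesis for $n$ contains the one for $n-1$. For $n=0$ both sides always hold. Let $n\geq 1$, let $M\subseteq I$ be an injective envelope and put $N=I/M$. By Lemma \ref{bimodules}(1), the sequence of complexes
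\begin{equation}\label{ses}
0\rightarrow M\otimes_A C\rightarrow I\otimes_A C\rightarrow N\otimes_A C\rightarrow 0
\end{equation}
is exact.

We first show that each side of the equivalence forces $I$ to be projective. For the left side this is the definition. Suppose that the right side holds. Since $M\otimes_A C^1\rightarrow I\otimes_A C^1$ is injective, we have
$$M\cap\ker(I\rightarrow I\otimes_A C^1)=\ker(M\rightarrow M\otimes_A C^1)=h^0(M)=0.$$
As $M$ is essential in $I$, the $A$-linear map $I\rightarrow I\otimes_A C^1$ is a monomorphism. It splits because $I$ is injective, and its target is projective by Lemma \ref{bimodules}(1). So $I$ is projective.

We may therefore assume that $I$ is projective. Then $h^i(I)=0$ for $i<n$ by hypothesis, and the long exact sequence of \eqref{ses} gives
$$h^0(M)=0\qquad\text{and}\qquad h^i(M)\cong h^{i-1}(N)\quad\text{for }1\leq i<n.$$
Hence $M\otimes_A C$ is exact in degrees $<n$ if and only if $N\otimes_A C$ is exact in degrees $<n-1$. By induction this means $\domdim_A N\geq n-1$, which is equivalent to $\domdim_A M\geq n$ because $I$ is projective.
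\end{proof}

\begin{Lemma}\label{projinj}
Let $C$ be a complex under $A$ such that $C^*$ is exact. Then $Q\otimes_A C$ is exact for every projective-injective $A$-module $Q$.
\end{Lemma}
\begin{proof}
Since $Q$ is injective, $D(Q)$ is a projective left $A$-module, so the bimodule $D(Q)\otimes_K A$ is projective. By Lemma \ref{bimodules}(2), the complex
$$\Hom_A(Q\otimes_A C,A)\cong\Hom_{A^e}(C,D(Q)\otimes_K A)$$
is thus a direct summand of a finite direct sum of copies of $C^*$, as a complex of vector spaces. In particular, it is exact.

Since $Q$ is projective, Lemma \ref{bimodules}(1) shows that all terms of $Q\otimes_A C$ are projective. So $\Hom_A(Q\otimes_A C,A)$ is an exact complex of projective left $A$-modules which is bounded on the right, and therefore it splits. Its $A$-dual, which is $Q\otimes_A C$, is then split exact too.
\end{proof}

\begin{Theorem}\label{main}
For a finite-dimensional $K$-algebra $A$ and $n\geq 1$, the following conditions are equivalent:
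\begin{enumerate}[(1)]
\item $\domdim A\geq n$;
\item the bimodule $A$ is $n$-torsion-free;
\item $A^e\dd_{A^e}A\geq n$;
\item $A\in\Omega^n(A^e\m)$.
\end{enumerate}
Consequently, $\domdim A=A^e\dd_{A^e}A=\sup\{n\in\mathbb{N}_0\mid A\in\Omega^n(A^e\m)\}$.
\end{Theorem}
\begin{proof}
By Lemma \ref{ABcomplex}, there is a complex $C$ under $A$ with $C^*$ exact, and (2) holds if and only if $C$ is exact in degrees $<n$.

(1)$\Rightarrow$(2). By Lemma \ref{projinj}, Proposition \ref{key} applies to $C$. Taking $M=A$ shows that $C$ is exact in degrees $<n$.

(2)$\Rightarrow$(3). The sequence $0\rightarrow A\rightarrow C^1\rightarrow\cdots\rightarrow C^n$ and its dual are both exact.

(3)$\Rightarrow$(4). This holds by definition.

(4)$\Rightarrow$(1). Take an exact sequence $0\rightarrow A\rightarrow E^1\rightarrow\cdots\rightarrow E^n$ with projective bimodules $E^i$, and continue it by zeros. This gives a complex $E$ under $A$ which is exact in degrees $<n$. Projective modules are flat, so $Q\otimes_A E$ is exact in degrees $<n$ for every projective $A$-module $Q$. Hence Proposition \ref{key} applies to $E$, and taking $M=A$ yields $\domdim A\geq n$.

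As $n\geq 1$ was arbitrary, the three values in the last assertion agree, whether finite or infinite.
\end{proof}

This completes the proof of Theorem \ref{intromain}.

\begin{Remark}
Suppose that $\domdim A\geq n\geq 2$, and build $C$ from a minimal projective resolution of $A^*$. Note that $A^*\cong V$, by Lemma \ref{bimodules}(2) with $M=D(A)$ and $X=A$. The cokernel of $C^{n-1}\rightarrow C^n$ is $\Tr\Omega^{n-2}(V)$ by construction, so there is an exact sequence
$$0\rightarrow A\rightarrow C^1\rightarrow\cdots\rightarrow C^n\rightarrow\Tr\Omega^{n-2}(V)\rightarrow 0.$$
This exhibits $A$ as $\Omega^n\Tr\Omega^{n-2}(V)$ up to projective summands; compare \cite[Theorem 4.11]{CM}.
\end{Remark}

\subsection{Revisiting Mueller's symmetry theorem}

So far only the dominant dimension of right modules has occurred. The left-right symmetry \cite[Theorem 4]{Mue}, which is an input in \cite{CM}, can therefore be deduced from the formula.

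\begin{Cor}[Mueller]\label{symmetry}
One has $\domdim A=\domdim A^{op}$.
\end{Cor}
\begin{proof}
The algebra isomorphism $A^e\rightarrow (A^{op})^e$, $a\otimes b\mapsto b\otimes a$, identifies the regular bimodules of $A$ and $A^{op}$. So condition (4) of Theorem \ref{main} holds for $A$ if and only if it holds for $A^{op}$.
\end{proof}

Since $(A^{op})^e=(A^e)^{op}$, the same isomorphism shows that Theorem \ref{main} is unchanged if $A$ is regarded as a right $A^e$-module.

\section{Applications to the dominant dimension of modules}\label{secmodules}

Theorem \ref{main} only needs the conclusion of Proposition \ref{key} for $M=A$. We now record what it gives for an arbitrary $A$-module $M$. We regard $M\otimes_K A$ as a right $A^e$-module via $(m\otimes x)(a\otimes b)=ma\otimes bx$. For $M=A$ this is the right regular $A^e$-module.

\begin{Theorem}\label{modules}
Let $C$ be a complex under $A$ such that $C^*$ is exact. Then every $A$-module $M$ satisfies
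\begin{align*}
\domdim_A M&=\inf\{\,i\geq 0\mid H^i(M\otimes_A C)\neq 0\,\}\\
&=\inf\{\,i\geq 0\mid\Ext^{i+1}_{A^e}(\Tr A,M\otimes_K A)\neq 0\,\}.
\end{align*}
\end{Theorem}
\begin{proof}
By Lemma \ref{projinj}, Proposition \ref{key} applies for all $n$, which gives the first equality. For a projective bimodule $P$ there are natural isomorphisms
$$\Hom_{A^e}(P^*,M\otimes_K A)\cong(M\otimes_K A)\otimes_{A^e}P\cong M\otimes_A P,$$
the second being $(m\otimes x)\otimes p\mapsto m\otimes px$. Apply them to the terms of the complex $\widetilde{C}$ in \eqref{spliced}, whose dual is a projective resolution of $\Tr A$. For $i\geq 0$ we obtain
$$\Ext^{i+1}_{A^e}(\Tr A,M\otimes_K A)\cong H^{i+1}(M\otimes_A\widetilde{C})\cong H^i(M\otimes_A C),$$
where the last step holds because $M$ is the cokernel of $M\otimes_A G_1\rightarrow M\otimes_A G_0$.
\end{proof}

We end with a small illustration of Proposition \ref{key}.

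\begin{Example}
Let $A\subseteq M_2(K)$ be the algebra of upper triangular matrices, and let $e_{ij}$ denote the matrix units. The bimodule $M_2(K)\cong Ae_{22}\otimes_K e_{11}A$ is projective, so the inclusion defines a complex $C\colon 0\rightarrow A\rightarrow M_2(K)\rightarrow 0$ under $A$. The only indecomposable projective-injective module is $e_{11}A$, and $e_{11}A\otimes_A C$ is exact because $e_{11}A=e_{11}M_2(K)$. Hence Proposition \ref{key} applies for all $n$. The map $e_{22}A\rightarrow e_{22}M_2(K)$ is injective but not surjective, so $e_{22}A$ has dominant dimension $1$. The simple top $S$ of $e_{11}A$ satisfies $S\otimes_A M_2(K)\cong Se_{22}\otimes_K e_{11}A=0$, so it has dominant dimension $0$.
\end{Example}

\end{document}
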